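\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\Ex{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\eps{\varepsilon}
\newcommand\bra[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Beta ensembles and the Markov--Krein transform]{Classical beta ensembles, eigenvalue processes and the Markov--Krein transform: finite systems and arbitrary initial measures}
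\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakano, Trinh and Trinh identified the high temperature limits of the classical beta ensembles, and of their eigenvalue processes under moment conditions, as inverse Markov--Krein transforms. We prove a version of their result for every size $N$ and every temperature: the transform of the empirical measure obeys the exponential moment bound of $N$ independent particles, and the constant is optimal. We also remove all moment conditions from the mean-field limit. To describe that limit we extend the $c$-convolution, which Mergny constructed for measures with a logarithmic moment, to all probability measures. The tool is an explicit positive formula, which also gives the support of the convolution of two compactly supported measures. Finally, we determine the L\'evy processes that can replace Brownian motion, and prove uniqueness for the limiting equation in the Laguerre case.
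\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be the set of probability measures on $\R$, and let $\cP_{\log}$ consist of those that integrate $\log(1+|x|)$. Given $c>0$ and $\mu\in\cP_{\log}$, exactly one $\nu\in\cP$ satisfies the Markov--Krein relation (MKR)
\begin{equation}\label{MKR}
\int (z-x)^{-c}\,d\nu(x)=\exp\Big(-c\int\log(z-x)\,d\mu(x)\Big),\qquad z\in\C\setminus\R,
\end{equation}
with principal branches, and $\nu$ determines $\mu$ \cite{LR}. It is the Markov--Krein transform (MKT) $\cM_c(\mu)$. We denote the range of $\cM_c$ by $\cD_c$. We write $\bra{\mu,f}=\int f\,d\mu$, and $\cL(X)$ for the law of $X$.

The basic example comes from the Dirichlet distribution. If $(w_j)$ is a Dirichlet vector with parameters $(\tau_j)$ of sum $C$, then
\begin{equation}\label{Dir}
\Ex\Big[\Big(\sum_j w_jq_j\Big)^{-C}\Big]=\prod_j q_j^{-\tau_j}
\end{equation}
whenever the $q_j$ are all positive or all in the upper half-plane $\C_+$ \cite{Carlson}. So the MKT of $N^{-1}\sum_i\delta_{\lambda_i}$ is the law of $\sum_iw_i\lambda_i$, with all parameters equal to $c/N$.

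The classical beta ensembles have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i\omega(\lambda_i)$ on $I^N$. Here $I$ and $\omega$ are given in the table, with $\alpha>0$ and $a,b>-1$.
\[
\begin{array}{l|c|c|c|c}
 & I & \omega(x) & A(x) & B(x)\\ \hline
\text{Gaussian} & \R & e^{-x^2/2} & 1/2 & 0\\
\text{Laguerre} & [0,\infty) & x^{\alpha-1}e^{-x} & x & \alpha\\
\text{Jacobi} & [0,1] & x^a(1-x)^b & x(1-x) & a+1-(a+b+2)x
\end{array}
\]
Throughout the paper,
\[
c=\beta N/2,\qquad \kappa_N=c-c/N .
\]
Let $\pi_\kappa$ be the probability measure with density proportional to $A^\kappa\omega$. In the three cases it is $\mathcal N(0,1)$, $\mathrm{Gamma}(\alpha+\kappa,1)$ and $\mathrm{Beta}(a+\kappa+1,b+\kappa+1)$. Nakano, Trinh and Trinh \cite{NTT} showed that, as $N\to\infty$ with $c$ fixed, the limit of $L_N=N^{-1}\sum_i\delta_{\lambda_i}$ is $\cM_c^{-1}(\pi_c)$. Our first result holds before any limit is taken.

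\begin{theorem}\label{thm:static}
For each of the three ensembles, every $N$ and every $\beta>0$, the random measure $\nu_N=\cM_c(L_N)$ has mean $\pi_{\kappa_N}$. For every bounded Borel function $f$,
\begin{equation}\label{exp-static}
\Ex\big[e^{N\bra{\nu_N,f}}\big]\le\bra{\pi_{\kappa_N},e^f}^N .
\end{equation}
In the Gaussian and Laguerre cases, the number $N$ in the two exponents cannot be replaced by a larger one.
\end{theorem}

The formula for the mean was obtained in \cite{NTT} from tridiagonal models. The new statement is \eqref{exp-static}. Its right side is the value that the left side takes for the empirical measure of $N$ independent samples from $\pi_{\kappa_N}$.

The related eigenvalue processes $\lambda_1(t)\le\dots\le\lambda_N(t)$ take values in $I$ and solve
\begin{equation}\label{SDE}
d\lambda_i=\sqrt{2A(\lambda_i)}\,db_i+B(\lambda_i)\,dt+\beta\sum_{j:j\ne i}\frac{A(\lambda_i)}{\lambda_i-\lambda_j}\,dt ,
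\end{equation}
where the $b_i$ are independent standard Brownian motions. As in \cite{NTT}, we take $\alpha>1/2$ and $a,b>-1/2$ for the processes. Then, for every $\beta>0$ and every ordered initial point in $I^N$, there is a unique strong solution. Almost surely its collision times form a null set, and each interaction term is locally integrable \cite{CL,DemniL,DemniJ}. Initial points are non-random. Put
\[
\mu^{(N)}_t=\frac1N\sum_{i=1}^N\delta_{\lambda_i(t)},\qquad \nu^{(N)}_t=\cM_c(\mu^{(N)}_t),
\]
and let $P^\kappa_t$ be the semigroup of the one-dimensional diffusion
\begin{equation}\label{Y}
dY_t=\sqrt{2A(Y_t)}\,db_t+(B+\kappa A')(Y_t)\,dt .
\end{equation}

\begin{theorem}\label{thm:finite}
For each of the three processes, every $N$, every $\beta>0$, every initial point and every $t>0$, the random measure $\nu^{(N)}_t$ has mean $\nu^{(N)}_0P^{\kappa_N}_t$. For every bounded Borel function $f$,
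\begin{equation}\label{exp-process}
\Ex\big[e^{N\bra{\nu^{(N)}_t,f}}\big]\le\exp\big(N\bra{\nu^{(N)}_0,\log P_t^{\kappa_N}e^f}\big).
\end{equation}
In the Gaussian and Laguerre cases, the factor $N$ in the two exponents cannot be replaced by a larger one. If $0\le f\le1$, then in all three cases
\begin{equation}\label{Hoeffding}
\Prob\big(|\bra{\nu^{(N)}_t,f}-\bra{\nu^{(N)}_0,P^{\kappa_N}_tf}|\ge\eps\big)\le2e^{-2N\eps^2},\qquad\eps>0 .
\end{equation}
\end{theorem}

For $\beta\ge1$, the formula for the mean also follows by iterating the intertwinings of Ramanan and Shkolnikov \cite{RS} and Assiotis \cite{Assiotis}.

In \cite{NTT} the limit of $\mu_t^{(N)}$ is identified as $\cM_c^{-1}(\cL(Y_t))$, with $\kappa=c$. It is assumed there that all initial moments converge, and that the $n$th limiting moment is bounded by $(Kn)^n$ in the Gaussian case and by $(Kn)^{2n}$ in the Laguerre case. We show that weak convergence suffices. Let $d_L$ be the L\'evy metric, let $F_\mu$ be the distribution function of $\mu$, and set
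\[
\Delta(\mu,\mu')=\sup_x\big(F_{\mu'}(x)-F_\mu(x)\big).
\]
A map that does not increase $\Delta$ preserves the stochastic order and does not increase the Kolmogorov distance.

\begin{theorem}\label{thm:limit}
Fix $c>0$ and let $\beta=2c/N$. For any of the three processes, assume that $\mu^{(N)}_0$ converges weakly to some $\mu_0\in\cP$.
\begin{itemize}
\item[(i)] There is a continuous non-random path $(\mu_t)$ in $\cP$, which depends on the initial data only through $\mu_0$, such that $\sup_{t\le T}d_L(\mu^{(N)}_t,\mu_t)\to0$ almost surely for every $T$.
\item[(ii)] If $\mu_0\in\cP_{\log}$, that is, whenever $\cM_c(\mu_0)$ is defined, then $\mu_t\in\cP_{\log}$ and $\cM_c(\mu_t)=\cM_c(\mu_0)P^c_t$.
\item[(iii)] Any two limiting paths satisfy $\Delta(\mu_t,\mu'_t)\le\Delta(\mu_0,\mu'_0)$.
\end{itemize}
\end{theorem}

The study of the Gaussian mean-field limit goes back to C\'epa and L\'epingle \cite{CL}. In the Jacobi case moments cause no difficulty, and (i) and (ii) are known with convergence in probability \cite{TT,NTT}.

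In the Gaussian case, (ii) is a statement about the $c$-convolution of \cite{MP,BCG}, which is defined by
\begin{equation}\label{conv}
\cM_c(\mu_1\boxplus_c\mu_2)=\cM_c(\mu_1)*\cM_c(\mu_2).
\end{equation}
Whether this always defines a probability measure is recalled as an open question in \cite{NTT}. Mergny \cite{Mergny} has since proved that it does for $\mu_1,\mu_2\in\cP_{\log}$, using the convolution theorem for universally prestarlike functions. Outside $\cP_{\log}$ the relation \eqref{conv} has no meaning, but the operation still exists.

\begin{theorem}\label{thm:conv}
Let $c>0$.
\begin{itemize}
\item[(i)] There is a unique weakly continuous map $\boxplus_c\colon\cP\times\cP\to\cP$ that satisfies \eqref{conv} on $\cP_{\log}$. It is commutative and associative.
\item[(ii)] For $d=\Delta$ and for $d=d_L$, and for all $\mu_1,\mu_1',\mu_2\in\cP$,
\[
d(\mu_1\boxplus_c\mu_2,\mu_1'\boxplus_c\mu_2)\le d(\mu_1,\mu_1').
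\]
\item[(iii)] Let $\mu_1,\mu_2$ have compact supports $S_1,S_2$, each with at least two points. Then, for every $c$, the support of $\mu_1\boxplus_c\mu_2$ is the closure of
\[
U=\{x:\ x-v\in(u,u')\text{ and }x-v'\notin[u,u']\text{ for some }u,u'\in S_1,\ v,v'\in S_2\}.
\]
\end{itemize}
\end{theorem}

The proof rests on an elementary identity with a positive right side (Proposition~\ref{prop:key}). It does not use prestarlike functions. Extending a convolution by a bound in the L\'evy metric is an idea that Bercovici and Voiculescu \cite{BV} used for free convolution.

The next result completes the Gaussian case and says exactly which L\'evy processes can take the place of Brownian motion. For $r\ne0$ define a measure $\Pi_r$ by
\[
\bra{\Pi_r,f}=\int_0^1f(ru)(1-u)^{c-1}\frac{du}u .
\]

\begin{theorem}\label{thm:Levy}
\begin{itemize}
\item[(i)] In the Gaussian case, $\mu_t=\mu_0\boxplus_c\cM_c^{-1}(\mathcal N(0,t))$ for every $\mu_0\in\cP$.
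\item[(ii)] A L\'evy process $Z$ satisfies $\cL(Z_t)\in\cD_c$ for all $t>0$ if and only if its L\'evy measure is $\int\Pi_r\,d\sigma(r)$ for a positive measure $\sigma$ on $\R\setminus\{0\}$ with $\int\log(1+r^2)\,d\sigma(r)<\infty$.
\end{itemize}
\end{theorem}

By \eqref{conv}, the semigroup of each process in (ii) maps $\cD_c$ into itself. For $c=1$ these are the self-decomposable L\'evy processes.

Section~\ref{sect:static} treats the ensembles and Section~\ref{sect:two} the $c$-convolution. Theorems~\ref{thm:finite} and~\ref{thm:limit} are proved in Section~\ref{sect:process}, and Theorem~\ref{thm:Levy} in Section~\ref{sect:G}. Section~\ref{sect:L} identifies the Laguerre limit for arbitrary $\mu_0$ and answers a uniqueness question left open in \cite{NTT}. The Laguerre analogue of Theorem~\ref{thm:conv} is not settled here; see Remark~\ref{rem:open}.

\section{Classical beta ensembles at any temperature}\label{sect:static}

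We use two known properties of the MKT, both found in \cite[Section~3]{Mergny}. Let $\mu^R$ be the image of $\mu$ under $x\mapsto\max(-R,\min(x,R))$.
\begin{itemize}
\item[(P1)] If $\cM_c(\mu_n)$ converges weakly to $\nu\in\cP$, then $\nu\in\cD_c$ and $\mu_n\to\cM_c^{-1}(\nu)$ weakly.
\item[(P2)] $\cM_c$ is a weakly continuous self-map of the set of probability measures on any compact interval. For $\mu\in\cP_{\log}$, $\cM_c(\mu^R)\to\cM_c(\mu)$ as $R\to\infty$.
\end{itemize}

\subsection{Dirichlet averages}
Write $A(x)=A_2x^2+A_1x+A_0$. In all three cases $A_2\le0$, and $A\ge0$ on $I$. In this subsection $B$ may be any affine function. Put $\theta=\beta/2=c/N$ and
\[
\cG=\sum_i\big(A(\lambda_i)\partial_i^2+B(\lambda_i)\partial_i\big)+2\theta\sum_{i\ne j}\frac{A(\lambda_i)}{\lambda_i-\lambda_j}\partial_i,
\qquad
\cA=A\frac{d^2}{dx^2}+(B+\kappa_NA')\frac d{dx}.
\]
Let $w$ be Dirichlet with $N$ parameters equal to $\theta$. Set $X=\sum_iw_i\lambda_i$ and $\Lambda f(\lambda)=\Ex_w[f(X)]$. Thus $\Lambda f$ is the integral of $f$ against the MKT of the empirical measure of $\lambda$.

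\begin{lemma}\label{lem:generator}
At points of $I^N$ with distinct coordinates, every smooth $f$ satisfies
\begin{equation}\label{intertwine}
\cG\Lambda f=\Lambda\cA f,\qquad \sum_iA(\lambda_i)(\partial_i\Lambda f)^2\le\frac1N\Lambda(Af'^2).
\end{equation}
If $h(t,x)>0$ is smooth and $\partial_th=\cA h$, then $\Psi=\exp(N\Lambda\log h)$ satisfies $\cG\Psi\le\partial_t\Psi$ at those points.
\end{lemma}

\begin{proof}
We have $\partial_i\Lambda f=\Ex_w[w_if'(X)]$ and $\partial_i\partial_j\Lambda f=\Ex_w[w_iw_jf''(X)]$. Dirichlet averages satisfy the Euler--Poisson equations \cite{Carlson}
\[
\theta(\partial_i-\partial_j)\Lambda f=(\lambda_i-\lambda_j)\partial_i\partial_j\Lambda f .
\]
Indeed, these are immediate for $f=(z-x)^{-c}$, where $\Lambda f=\prod_i(z-\lambda_i)^{-\theta}$. They follow for polynomials by expanding in $1/z$, and then for smooth $f$ by approximation. Hence, when applied to $\Lambda f$,
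\begin{align*}
2\theta\,\frac{A(\lambda_i)\partial_i-A(\lambda_j)\partial_j}{\lambda_i-\lambda_j}
&=\big(A(\lambda_i)+A(\lambda_j)-A_2(\lambda_i-\lambda_j)^2\big)\partial_i\partial_j\\
&\quad+\theta\big(A'(\lambda_i)\partial_i+A'(\lambda_j)\partial_j\big).
\end{align*}
Sum over $i<j$. In $\cG\Lambda f$, the coefficient of $f'(X)$ under $\Ex_w$ is
\[
\sum_iw_i(B+\kappa_NA')(\lambda_i)=(B+\kappa_NA')(X),
\]
and the coefficient of $f''(X)$ is
\[
\sum_iw_iA(\lambda_i)-A_2\sum_{i<j}w_iw_j(\lambda_i-\lambda_j)^2=A(X).
\]
This proves the identity.

Since $\Ex_w[w_i]=1/N$, the Cauchy--Schwarz inequality gives $(\partial_i\Lambda f)^2\le N^{-1}\Ex_w[w_if'(X)^2]$. Concavity gives $\sum_iw_iA(\lambda_i)\le A(X)$. Together they prove the inequality in \eqref{intertwine}. For $f=\log h$ we now get
\[
\cG\Psi\le N\Psi\,\Lambda(\cA f+Af'^2)=N\Psi\,\Lambda(\cA h/h)=\partial_t\Psi. \qedhere
\]
\end{proof}

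For each $B$ that we use, $\cA$ generates a Brownian motion or an Ornstein--Uhlenbeck, squared Bessel, Cox--Ingersoll--Ross or Wright--Fisher process. These processes are Feller. Their semigroups act on polynomials of degree at most $n$ as the matrix exponential $e^{t\cA}$. Started from a compactly supported law, they have a finite exponential moment at each time. A law with a finite exponential moment is determined by its moments, and polynomials are dense in its $L^2$ space.

\begin{lemma}\label{lem:approx}
Let $\nu$ be a random probability measure whose mean $m$ has a finite exponential moment. Let $f$ be bounded and Borel, and let $\eps=\inf e^f$. There are polynomials $p_n\ge\eps$ such that $p_n\to e^f$ in $L^1(m)$ and
\[
\Ex\big[e^{N\bra{\nu,f}}\big]\le\liminf_n\Ex\big[e^{N\bra{\nu,\log p_n}}\big].
\]
\end{lemma}

\begin{proof}
Take $p_n=\eps+q_n^2$, with polynomials $q_n\to(e^f-\eps)^{1/2}$ in $L^2(m)$. Since $|\log p_n-f|\le|p_n-e^f|/\eps$, we have $\bra{\nu,\log p_n}\to\bra{\nu,f}$ in $L^1(\Prob)$. Apply Fatou's lemma.
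\end{proof}

\subsection{Proof of Theorem~\ref{thm:static}}
In this proof take $B=(A\omega)'/\omega$. This equals $-x/2$, $\alpha-x$ and $a+1-(a+b+2)x$ in the three cases. Let $Q_t$ be the semigroup generated by $\cA$. Its invariant law is $\pi_{\kappa_N}$. On monomials $\cA$ is triangular, with negative diagonal entries in positive degrees. So $Q_tp\to\bra{\pi_{\kappa_N},p}$ coefficientwise for every polynomial $p$.

If $\varrho$ is the density of the ensemble, then $\varrho\,\cG\Psi=\sum_i\partial_i(A(\lambda_i)\varrho\,\partial_i\Psi)$. The function $A(\lambda_i)\varrho$ is absolutely continuous in $\lambda_i$ and vanishes at the ends of $I$. Also, $A(\lambda_i)\varrho/|\lambda_i-\lambda_j|$ integrates every polynomial. Near the corner $\lambda_i=\lambda_j=0$, for instance, this reduces to the integrability of $x|x-y|^{\beta-1}(xy)^{\alpha-1}$ on $[0,1]^2$. Therefore $\Ex[\cG\Psi]=0$ whenever $\Psi$ and its first two derivatives have polynomial growth.

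For $\Psi=\Lambda Q_tp$, Lemma~\ref{lem:generator} shows that $\Ex\bra{\nu_N,Q_tp}$ is constant in $t$. Letting $t\to\infty$, we see that $\Ex[\nu_N]$ has the moments of $\pi_{\kappa_N}$, so the two measures are equal.

Now let $p\ge\eps>0$ and $\Psi_t=\exp(N\Lambda\log Q_tp)$. We have $Q_tp\ge\eps$ on $I$ and $\Psi_t\le(\Lambda Q_tp)^N$. So $\Psi_t$ and its derivatives grow polynomially, uniformly in $t$. By Lemma~\ref{lem:generator},
\[
\frac d{dt}\Ex[\Psi_t]\ge\Ex[\cG\Psi_t]=0.
\]
Comparing $t=0$ with $t=\infty$ gives \eqref{exp-static} for $f=\log p$. Lemma~\ref{lem:approx} extends it to bounded Borel $f$.

Suppose \eqref{exp-static} holds with $N'$ in both exponents. Apply it to $sf$ and expand to second order at $s=0$. This gives $\Var\bra{\nu_N,f}\le\Var_{\pi_{\kappa_N}}(f)/N'$, which extends to $f(x)=x$ by truncation. Now $N\bra{\nu_N,x}=\sum_i\lambda_i$. This sum has law $\mathcal N(0,N)$ in the Gaussian case and $\mathrm{Gamma}(N(\alpha+\kappa_N),1)$ in the Laguerre case, because the Vandermonde determinant is translation invariant and homogeneous. Hence $N'\le N$. \qed

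\begin{remark}
Hoeffding's lemma turns \eqref{exp-static} into a bound like \eqref{Hoeffding}. For fixed $c$ it follows that $\nu_N\to\pi_c$ almost surely. By (P1), this recovers both the convergence of $L_N$ and the identification of its limit in \cite{NTT}.
\end{remark}

\section{Two-point relations in the MKR}\label{sect:two}

\subsection{A positive formula}
Let $\gamma=\sum_j\tau_j\delta_{r_j}$ be a finitely supported measure of mass $C$, where the $r_j$ need not be distinct. With $w$ Dirichlet of parameters $(\tau_j)$, we call
\[
X=\sum_jw_jr_j,\qquad V=\sum_jw_j(r_j-X)^2
\]
the Dirichlet mean and variance of $\gamma$. (The law of $V$ is studied in \cite{CM}.) Put
\[
G_\gamma(z)=\prod_j(z-r_j)^{-\tau_j},\qquad J_C(x)=\sum_{n\ge0}\frac{(-x)^n}{n!\,(C)_n},
\]
where $(C)_n=C(C+1)\cdots(C+n-1)$. Then $J_C'=-J_{C+1}/C$. Let $T$ have density proportional to $(1-t^2)^{c-1/2}$ on $(-1,1)$. Gegenbauer's product formula \cite[\S11.41]{Watson} says that
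\begin{equation}\label{Geg}
J_{c+1}(x)J_{c+1}(x')=\Ex\big[J_{c+1}(x+x'+2T\sqrt{xx'})\big],\qquad x,x'\ge0 .
\end{equation}

\begin{lemma}\label{lem:two}
The function $m(s)=\Ex[e^{sX}]$ satisfies $m(s)m(t)=\Ex[e^{(s+t)X}J_C(stV)]$ for $s,t>0$.
\end{lemma}

\begin{proof}
Let $z_1,z_2$ be real and large. Formula \eqref{Dir} with $q_j=(z_1-r_j)(z_2-r_j)$ gives
\[
G_\gamma(z_1)G_\gamma(z_2)=\Ex\big[((z_1-X)(z_2-X)+V)^{-C}\big].
\]
With $q_j=z-r_j$ it gives $G_\gamma(z)=\Gamma(C)^{-1}\int_0^\infty s^{C-1}e^{-sz}m(s)\,ds$. Termwise integration shows that
\begin{equation}\label{Laplace}
((z_1-x)(z_2-x)+v)^{-C}=\int_0^\infty\!\!\int_0^\infty\frac{(st)^{C-1}}{\Gamma(C)^2}\,e^{-sz_1-tz_2}\,e^{(s+t)x}J_C(stv)\,ds\,dt .
\end{equation}
The lemma follows from the uniqueness of Laplace transforms.
\end{proof}

Let $\mu_1=\sum_jp_j\delta_{r_j}$ and $\mu_2$ be finitely supported probability measures. Let $(X_2,V_2)$ be the Dirichlet mean and variance of $c\mu_2$, and define
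\[
\Phi(z)=\Ex[G_{c\mu_1}(z-X_2)],\qquad \Phi_j(z)=\Ex[G_{c\mu_1+\delta_{r_j}}(z-X_2)].
\]
Then $\Phi$ is the left side of \eqref{MKR} for $\nu=\cM_c(\mu_1)*\cM_c(\mu_2)$, and
\begin{equation}\label{derivatives}
\partial_{r_j}\Phi=cp_j\Phi_j,\qquad \partial_z\Phi=-c\sum_jp_j\Phi_j .
\end{equation}

\begin{proposition}\label{prop:key}
Fix $j$, and let $(X_1,V_1)$ be the Dirichlet mean and variance of $c\mu_1+\delta_{r_j}$. Take $(X_1,V_1)$, $(X_2,V_2)$ and $T$ independent, and put $W=V_1+V_2+2T\sqrt{V_1V_2}\ge0$. For $z=x+iy\in\C_+$,
\begin{equation}\label{key}
\im\big(\Phi(z)\overline{\Phi_j(z)}\big)=y\,|\Phi_j(z)|^2+\frac{c+1}c\,y\;\Ex\bigg[\frac{V_2}{(|z-X_1-X_2|^2+W)^{c+2}}\bigg].
\end{equation}
\end{proposition}

\begin{proof}
Let $m_k(s)=\Ex[e^{sX_k}]$. Applying $\partial_s-\partial_t$ to Lemma~\ref{lem:two} for $c\mu_2$ gives
\[
m_2'(s)m_2(t)-m_2(s)m_2'(t)=\frac{s-t}c\,\Ex\big[V_2e^{(s+t)X_2}J_{c+1}(stV_2)\big].
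\]
The measure $c\mu_1+\delta_{r_j}$ has mass $c+1$, so Lemma~\ref{lem:two} expresses $m_1(s)m_1(t)$ through the same function $J_{c+1}$. Multiplying and using \eqref{Geg}, we obtain
\begin{equation}\label{product}
m_1(s)m_1(t)\big(m_2'(s)m_2(t)-m_2(s)m_2'(t)\big)=\frac{s-t}c\,\Ex\big[V_2e^{(s+t)(X_1+X_2)}J_{c+1}(stW)\big].
\end{equation}

Put $\Xi(z)=\Ex[X_2\,G_{c\mu_1+\delta_{r_j}}(z-X_2)]$, so that $\Phi=(z-r_j)\Phi_j-\Xi$. For large real $z$, the functions $\Phi_j$ and $\Xi$ are the integrals of $m_1m_2$ and $m_1m_2'$ against $s^ce^{-sz}\,ds/\Gamma(c+1)$. Integrate \eqref{product} in this way in both variables, and use \eqref{Laplace}. With $H=(z_1-X_1-X_2)(z_2-X_1-X_2)+W$, the result is
\begin{align*}
\Xi(z_1)\Phi_j(z_2)-\Phi_j(z_1)\Xi(z_2)&=\frac1c(\partial_{z_2}-\partial_{z_1})\Ex[V_2H^{-c-1}]\\
&=-\frac{c+1}c(z_1-z_2)\Ex[V_2H^{-c-2}].
\end{align*}
Therefore
\[
\Phi(z_1)\Phi_j(z_2)-\Phi_j(z_1)\Phi(z_2)=(z_1-z_2)\Big(\Phi_j(z_1)\Phi_j(z_2)+\frac{c+1}c\Ex[V_2H^{-c-2}]\Big).
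\]
For large real $R$ both sides are holomorphic near $(R,R)\in\C^2$. So we may take $z_1=z$ and $z_2=\bar z$, which gives \eqref{key} near $R$. All the random variables are bounded, so both sides of \eqref{key} are real analytic on $\C_+$. The identity therefore holds on all of $\C_+$.
\end{proof}

\subsection{The $c$-convolution of arbitrary measures}
Note that $\Delta$ is lower semicontinuous under weak convergence. Also, every $\mu\in\cP$ lies within Kolmogorov distance $1/n$ of the empirical measure of $n$ of its quantiles.

\begin{proof}[Proof of Theorem~\ref{thm:conv}(i) and (ii)]
In Steps 1--3 the measures $\mu_1,\mu_1',\mu_2$ are finitely supported.

\emph{Step 1: existence.} The function $\Phi$ has no zero in $\C_+$. This is clear if $\mu_2$ is a point mass, and otherwise the right side of \eqref{key} is strictly positive. By \eqref{key}, $g_j=\Phi_j/\Phi$ satisfies $\im g_j\le0$. Near infinity, $zg_j$ is a convergent power series in $1/z$ with real coefficients and constant term $1$. Hence
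\[
g_j(z)=\int\frac{dK_j(x)}{z-x}
\]
for a compactly supported $K_j\in\cP$. Put $\mu=\sum_jp_jK_j$. By \eqref{derivatives}, $\Phi$ and $\exp(-c\bra{\mu,\log(z-\cdot)})$ have the same logarithmic derivative. Both are asymptotic to $z^{-c}$, so they are equal. Thus $\mu_1\boxplus_c\mu_2:=\mu$ satisfies \eqref{conv}. By \eqref{conv}, the operation is commutative and commutes with translations.

\emph{Step 2: monotonicity.} Let $\Theta_{\mu_1}(z)=\bra{\mu,\arg(z-\cdot)}$. This is a harmonic function with values in $(0,\pi)$. At continuity points of $F_\mu$ we have $\Theta_{\mu_1}(x+i0)=\pi(1-F_\mu(x))$. Moreover $\Theta_{\mu_1}=-c^{-1}\im\log\Phi$, for the branch with $\log\Phi+c\log z\to0$ at infinity. By \eqref{derivatives},
\[
\partial_{r_j}\Theta_{\mu_1}=-p_j\im g_j\ge0 .
\]
If $\Delta(\mu_1,\mu_1')=0$, we can write $\mu_1=\sum p_j\delta_{r_j}$ and $\mu_1'=\sum p_j\delta_{r_j'}$ with the same weights and $r_j\le r_j'$. Hence $\Theta_{\mu_1}\le\Theta_{\mu_1'}$.

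\emph{Step 3: contraction.} Let $\eps=\Delta(\mu_1,\mu_1')\in(0,1)$. Remove the rightmost mass $\eps$ from $\mu_1$, and call the remainder $\eta=\sum_j\eta_j\delta_{r_j}$. Write $\Theta^r=\Theta_{\eta+\eps\delta_r}$. For large $R$, the measure $\mu_1$ is stochastically below $\eta+\eps\delta_R$, and $\mu_1'$ is stochastically above $\eta+\eps\delta_{-R}$. By Step 2,
\[
\Theta_{\mu_1}-\Theta_{\mu_1'}\le\Theta^R-\Theta^{-R}.
\]
The function $\Phi$ that belongs to $\eta+\eps\delta_r$ equals $(z-r)^{-c\eps}z^{-c(1-\eps)}E_r(z)$, where
\[
E_r(z)=\Ex\Big[\Big(1-\frac{X_2}{z-r}\Big)^{-c\eps}\prod_j\Big(1-\frac{r_j+X_2}z\Big)^{-c\eta_j}\Big].
\]
There is $y_0$ such that $|E_r(z)-1|<1/2$ for all real $r$ whenever $\im z>y_0$. In that half-plane,
\[
\Theta^r(z)=\eps\arg(z-r)+(1-\eps)\arg z-c^{-1}\arg E_r(z)
\]
with principal arguments. Since $E_r(z)$ has the same limit as $r\to+\infty$ and as $r\to-\infty$, we get $\Theta^R-\Theta^{-R}\to\pi\eps$ there. These harmonic functions are uniformly bounded, so the convergence holds on all of $\C_+$. Thus $\Theta_{\mu_1}\le\Theta_{\mu_1'}+\pi\eps$.

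The same bound holds for $\eps=0$ by Step 2, and trivially for $\eps=1$. Taking boundary values gives (ii) for $\Delta$. Applying this to translates of $\mu_1$ and $\mu_1'$ gives (ii) for $d_L$.

\emph{Step 4: extension.} The metric $d_L$ is complete, and finitely supported measures are dense. By Step 3 and commutativity, $\boxplus_c$ has a unique continuous extension to $\cP\times\cP$. The extension is commutative, commutes with translations and satisfies (ii) for $d_L$. The bound for $\Delta$ follows from approximation by quantiles and lower semicontinuity.

By (P2), each $\mu\in\cP_{\log}$ is a weak limit of finitely supported measures whose MKTs converge to $\cM_c(\mu)$. So (P1) gives \eqref{conv} on $\cP_{\log}$. Associativity holds on $\cP_{\log}$ by \eqref{conv}, and on $\cP$ by continuity.
\end{proof}

\begin{remark}
The measures $K_j$ play the role of Biane's subordination kernel for free convolution \cite{Biane}. The inequality $\im g_j\le0$ is closely related to the convex hull lemma for prestarlike functions \cite{Rus}, and the existence statement in Step 1 is contained in \cite{Mergny}. The next proof uses the size of the right side of \eqref{key} as well as its sign.
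\end{remark}

\subsection{The support}
\begin{proof}[Proof of Theorem~\ref{thm:conv}(iii)]
Let $\mu=\mu_1\boxplus_c\mu_2$. Take $u<u'$ in $S_1$ and $v<v'$ in $S_2$. Then $U$ contains the intervals
\[
\big(u+v,\ \min(u+v',u'+v)\big)\quad\text{and}\quad\big(\max(u+v',u'+v),\ u'+v'\big).
\]
Hence $S_1+S_2\subset\overline U$.

Let $x\notin\overline U$. The compact sets $S_1$ and $x-S_2$ are then disjoint. If each met the convex hull of the other, we could find four points that lie alternately in the two sets, and $x$ would belong to $U$. So by symmetry we may assume that $S_1$ misses $[x-\max S_2,x-\min S_2]$. By (ii),
\[
F_{\mu_1}(\,\cdot-\max S_2)\le F_\mu\le F_{\mu_1}(\,\cdot-\min S_2).
\]
Near $x$ the two bounds equal the same constant, so $x\notin\supp\mu$.

Conversely, let $x\in U$, with $u,u',v,v'$ as in the definition of $U$. Suppose that $\mu$ vanishes near $x$. If we move the mass of $\mu_1$ and $\mu_2$ by at most $\delta$, then by (ii) the new distribution function lies between $F_\mu(\cdot-2\delta)$ and $F_\mu(\cdot+2\delta)$. For small $\delta$ it is still constant near $x$. We may therefore assume that $\mu_1,\mu_2$ are finitely supported, with atoms at $u,u'$ and at $v,v'$ respectively. Since $p_jK_j\le\mu$, we have $\im g_j(x+iy)\to0$ as $y\downarrow0$, while $\Phi(x+iy)$ stays bounded. So the left side of \eqref{key} tends to $0$.

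We show that the right side does not. Restrict the two weight vectors to the edges $\{u,u'\}$ and $\{v,v'\}$ of their simplices. The points $X_1+i\sqrt{V_1}$ and $x-X_2+i\sqrt{V_2}$ then run along the half-circles with endpoints $u,u'$ and $x-v,x-v'$. Because $x\in U$, these half-circles cross transversally. So the map from the weights to
\[
\big(X_1+X_2-x,\ \sqrt{V_1}-\sqrt{V_2}\big)
\]
has a zero at which $V_2>0$ and the differential is onto. By the implicit function theorem, it also has such a zero in the interior of the product of the simplices, where the density of the weights is positive. Hence, for some $\delta>0$ and all small $y$,
\[
\Prob\big(|X_1+X_2-x|<y,\ |\sqrt{V_1}-\sqrt{V_2}|<y,\ V_2>\delta\big)\ge\delta y^2,\qquad
\Prob(1+T<y^2)\ge\delta y^{2c+1}.
\]
On the intersection of these independent events, $|z-X_1-X_2|^2+W=O(y^2)$. The right side of \eqref{key} is thus at least a positive multiple of $y\cdot y^2\cdot y^{2c+1}\cdot y^{-2c-4}=1$. This is a contradiction.
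\end{proof}

\section{Eigenvalue processes}\label{sect:process}

From now on $B$ is the function in the table, so that $\cG$ is the generator of \eqref{SDE}.

\subsection{Finite systems}
\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We drop $N$ from the notation and write $P_t=P^{\kappa_N}_t$. For a polynomial $p$, It\^o's formula and Lemma~\ref{lem:generator} show that $M^p_s=\bra{\nu_s,P_{t-s}p}$ is a local martingale on $[0,t]$. By Jensen's inequality, $(M^p_s)^2\le M^{p^2}_s$. The right side is a nonnegative local martingale, so $M^p$ is bounded in $L^2$ over all stopping times. Hence $M^p$ is a martingale. It follows that $\Ex[\nu_t]$ has the moments of $\nu_0P_t$, so the two measures are equal.

Let $p\ge\eps>0$. By Lemma~\ref{lem:generator}, $\exp(N\bra{\nu_s,\log P_{t-s}p})$ is a nonnegative local supermartingale. This gives \eqref{exp-process} for $f=\log p$. For bounded Borel $f$, use Lemma~\ref{lem:approx} with $m=\nu_0P_t$. The right sides converge, because
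\[
|\log P_tp_n-\log P_te^f|\le\eps^{-1}P_t|p_n-e^f| .
\]

If $0\le f\le1$, Hoeffding's lemma gives $\log P_te^{sf}\le sP_tf+s^2/8$. Markov's inequality with $s=\pm4\eps$ then gives \eqref{Hoeffding}.

As in Section~\ref{sect:static}, the bound \eqref{exp-process} with a factor $N'$ would imply
\[
\Var\bra{\nu_t,x}\le\frac1{N'}\bra{\nu_0,P_tx^2-(P_tx)^2}.
\]
Let $S=\sum_i\lambda_i=N\bra{\nu,x}$. In the Gaussian case $\Var S_t=Nt$, and the bracket on the right equals $t$. In the Laguerre case $dS=\sqrt{2S}\,db+N(\alpha+\kappa_N)\,dt$ for some Brownian motion $b$. So $\Var S_t=2tS_0+N(\alpha+\kappa_N)t^2$, which is again $N$ times the bracket. In both cases $N'\le N$.
\end{proof}

\subsection{A comparison principle}
Ordered couplings are a standard tool for Dyson's Brownian motion; see \cite[\S4.3]{AGZ}. We need one in which the labels are shifted.

\begin{lemma}\label{lem:compare}
Let $x(t)$ and $y(t)$ solve \eqref{SDE}, and let $0\le k<N$. Assume that for each $i\le N-k$ the particles $x_i$ and $y_{i+k}$ are driven by the same Brownian motion, and that $x_i(0)\le y_{i+k}(0)$. Then almost surely $x_i(t)\le y_{i+k}(t)$ for all $t$ and all $i\le N-k$.
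\end{lemma}

\begin{proof}
Put $\tilde y_j=y_{j+k}$, and $D_i=x_i-\tilde y_i$ for $1\le i\le N-k$. Since $|A'|\le1$ on $I$, the quadratic variation satisfies $d[D_i]\le2|D_i|\,dt$. So $D_i$ has no local time at $0$ \cite[Lemma~IX.3.3]{RY}. By Tanaka's formula,
\[
d\sum_iD_i^+=\sum_{i\in S}dD_i,\qquad S=\{i:D_i>0\}.
\]
We check that the drift is nonpositive at all times without collisions. Let $h(u,v)=A(u)/(u-v)$.
\begin{itemize}
\item The terms $B(x_i)-B(\tilde y_i)$ with $i\in S$ are nonpositive, because $B$ is nonincreasing.
\item The unmatched particles contribute $h(x_i,x_j)$ with $j>N-k$, and $-h(\tilde y_i,\tilde y_j)$ with $j\le0$. These are nonpositive by the ordering.
\item Since $h(u,v)+h(v,u)=A_1+A_2(u+v)$, a pair $i,j\in S$ contributes $A_2(D_i+D_j)\le0$.
\item Let $i\in S$, and let $j\notin S$ be a matched label. The points $(x_i,x_j)$ and $(\tilde y_i,\tilde y_j)$ lie on the same side of the diagonal of $I^2$. On that convex set,
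\[
\partial_uh=A_2-\frac{A(v)}{(u-v)^2}\le0,\qquad\partial_vh=\frac{A(u)}{(u-v)^2}\ge0 .
\]
As $x_i>\tilde y_i$ and $x_j\le\tilde y_j$, we get $h(x_i,x_j)-h(\tilde y_i,\tilde y_j)\le0$.
\end{itemize}
Thus $\sum_iD_i^+$ is a nonnegative local supermartingale that starts at $0$. It therefore vanishes.
\end{proof}

For the empirical measures $\mu^x$ and $\mu^y$, the inequalities $x_i\le y_{i+k}$ say exactly that $\Delta(\mu^x,\mu^y)\le k/N$. Given either system, we can construct the other as a strong solution driven by a cyclic shift of the same Brownian motions. This gives a coupling with
\begin{equation}\label{coupling}
\Delta(\mu^x_t,\mu^y_t)\le\Delta(\mu^x_0,\mu^y_0)\qquad\text{for all }t .
\end{equation}

\subsection{Mean-field limit}
\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Step 1: initial points in a fixed compact interval.} By (P2), $\nu_0^{(N)}\to\nu_0=\cM_c(\mu_0)$. The moments of $\nu^{(N)}_0P^{\kappa_N}_t$ converge to those of $\nu_t:=\nu_0P^c_t$, so these measures converge weakly. Take $f\in C_c^\infty(\R)$. By \eqref{Hoeffding} and the Borel--Cantelli lemma, almost surely $\bra{\nu^{(N)}_t,f}\to\bra{\nu_t,f}$ at all rational times. By \eqref{intertwine},
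\[
\bra{\nu^{(N)}_t,f}=\bra{\nu^{(N)}_0,f}+\int_0^t\bra{\nu^{(N)}_s,\cA f}\,ds+M^{(N)}_t,\qquad [M^{(N)}]_t\le\frac{2t}N\|Af'^2\|_\infty .
\]
The integral is Lipschitz in $t$, uniformly in $N$. The exponential martingale inequality gives $\sup_{t\le T}|M_t^{(N)}|\to0$ almost surely. So the convergence is locally uniform in $t$.

Using a countable dense set of functions $f$, we find that almost surely $\nu^{(N)}_{t_N}\to\nu_t$ whenever $t_N\to t$. By (P1), $\mu_t=\cM_c^{-1}(\nu_t)$ exists and is continuous in $t$, and $\mu^{(N)}_{t_N}\to\mu_t$. This proves (i) and (ii) in the present case. The argument does not depend on how the systems for different $N$ are coupled.

\emph{Step 2: general initial points.} For an integer $R\ge1$, clip the initial points to $[-R,R]$. The clipped empirical measures converge to $\mu_0^R$. Let $\mu_{R,t}$ be the limiting path that Step 1 assigns to $\mu_0^R$. The Kolmogorov distance between the clipped and the original empirical measure has upper limit at most
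\[
\eps_R=\mu_0(\{|x|\ge R\}).
\]
Couple two copies of the clipped system to the original one, so that \eqref{coupling} holds once in each direction. Step 1 applies to both copies. Hence, almost surely,
\[
\limsup_N\ \sup_{t\le T}d_L(\mu_t^{(N)},\mu_{R,t})\le\eps_R .
\]
In particular $d_L(\mu_{R,t},\mu_{R',t})\le\eps_R+\eps_{R'}$ for all $t$. So $\mu_{R,t}$ converges uniformly to a continuous path $\mu_t$, and (i) follows.

Let $\mu_0\in\cP_{\log}$. By (P2) and the Feller property,
\[
\cM_c(\mu_{R,t})=\cM_c(\mu_0^R)P^c_t\to\cM_c(\mu_0)P^c_t .
\]
Now (P1) gives (ii). For (iii), start two systems from quantiles of $\mu_0$ and $\mu_0'$. Then let $N\to\infty$ in \eqref{coupling}, using (i) and the lower semicontinuity of $\Delta$.
\end{proof}

\section{Beta Dyson's Brownian motions and L\'evy processes}\label{sect:G}

\begin{proof}[Proof of Theorem~\ref{thm:Levy}]
(i) In the Gaussian case $Y$ is a Brownian motion. Theorem~\ref{thm:limit}(ii) with $\mu_0=\delta_0$ shows that $\mathcal N(0,t)\in\cD_c$. The same theorem and \eqref{conv} give $\mu_{R,t}=\mu_0^R\boxplus_c\cM_c^{-1}(\mathcal N(0,t))$. Let $R\to\infty$ and use the continuity of $\boxplus_c$.

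(ii) Write $\Ex[e^{ikZ_t}]=e^{t\chi(k)}$, and put
\[
\chi_r(k)=\int\Big(e^{ikx}-1-\frac{ikx}{1+x^2}\Big)d\Pi_r(x).
\]
This is continuous in $r$. The definition of $\Pi_r$ gives $\bra{\Pi_r,\min(1,x^2)}\le C\log(1+r^2)$, so $|\chi_r(k)|\le C'(1+k^2)\log(1+r^2)$. The condition in the theorem says that
\begin{equation}\label{LK}
\chi(k)=i\ell k-sk^2+\int\chi_r(k)\,d\sigma(r)\qquad\text{for some }\ell\in\R,\ s\ge0 .
\end{equation}

\emph{Sufficiency.} By \eqref{conv} and (P1), $\cD_c$ is closed under convolution and under weak limits. It contains all point masses and all Gaussian laws. By \eqref{Dir}, it also contains the law of $r$ times a $\mathrm{Beta}(\eps,c-\eps)$ variable. As $\eps\to0$, the characteristic function of that law is
\[
1+\eps\bra{\Pi_r,e^{ikx}-1}+o(\eps).
\]
Take $n$-fold convolutions with $\eps=\tau/n$, and translate. This shows that the law with exponent $\tau\chi_r$ lies in $\cD_c$ for every $\tau>0$. Every exponent \eqref{LK} is a pointwise limit of exponents of the same form with finitely supported $\sigma$. Hence $\cL(Z_t)\in\cD_c$ for all $t$.

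\emph{Necessity.} We use Thorin's class of extended generalized gamma convolutions. It consists of the laws whose characteristic exponent is
\begin{equation}\label{Thorin}
i\ell k-sk^2-\int\Big(\log(1-ikr)+\frac{ikr}{1+r^2}\Big)d\sigma(r),
\end{equation}
with $\ell\in\R$, $s\ge0$ and $\int\log(1+r^2)\,d\sigma<\infty$. This class is closed under weak limits \cite[Chapter~7]{Bondesson}.

Suppose that $\cL(Z_t)=\cM_c(\rho_t)$, and let $\Gamma$ be an independent $\mathrm{Gamma}(c,1)$ variable. Computing $\Ex[e^{ik\Gamma Z_t}]$ in two ways and using the MKR, we get
\[
\Ex\big[e^{t\chi(k\Gamma)}\big]=\Ex\big[(1-ikZ_t)^{-c}\big]=\exp\big(-c\bra{\rho_t,\log(1-ikr)}\big).
\]
Since $\operatorname{Re}\chi\le0$ and $|\chi(k)|\le C(1+k^2)$, the left side is $1+t\,\Ex[\chi(k\Gamma)]+O(t^2)$, locally uniformly in $k$. Thus
\[
-\frac ct\bra{\rho_t,\log(1-ikr)}\to\Ex[\chi(k\Gamma)]\qquad\text{as }t\to0 .
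\]
The functions on the left have the form \eqref{Thorin}, and the limit is continuous. So the limit has the form \eqref{Thorin} too, with some measure $\sigma$.

Next, $\bra{\Pi_r,x^n}=r^n(n-1)!/(c)_n$ for $n\ge1$. The binomial series and analytic continuation in $k$ give
\[
\bra{\Pi_r,(1-ikx)^{-c}-1}=-\log(1-ikr).
\]
Hence $\Ex[\chi_r(k\Gamma)]$ equals $-\log(1-ikr)$ plus a real multiple of $ik$. So there is an exponent $\tilde\chi$ of the form \eqref{LK}, with the same $\sigma$ and suitable $\ell$ and $s$, such that $\Ex[\tilde\chi(k\Gamma)]=\Ex[\chi(k\Gamma)]$ for all real $k$. Up to a nonzero factor, these expectations are Laplace transforms of $u^{c-1}\tilde\chi(\pm u)$ and $u^{c-1}\chi(\pm u)$ at $1/|k|$. Therefore $\chi=\tilde\chi$.
\end{proof}

\section{Beta Laguerre processes}\label{sect:L}

For the Stieltjes transform $\psi(t,z)=\bra{\mu_t,(z-x)^{-1}}$ of the Laguerre limit, \cite{NTT} derives the equation
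\begin{equation}\label{PDE}
\psi_t=-c\psi^2-2cz\psi\psi_z+(2-\alpha)\psi_z+z\psi_{zz},\qquad z\in\C_+,
\end{equation}
and leaves open whether its solution is unique. We prove uniqueness with the help of the complex diffusion
\begin{equation}\label{zeta}
d\zeta_s=\frac{db_s}{\sqrt2}-\frac{2\alpha-1}{4\zeta_s}\,ds,\qquad\zeta_0=\sqrt z\in\C_+ .
\end{equation}
This is a reverse Loewner flow driven by a real Brownian motion. Since $\alpha>1/2$, $\im\zeta_s$ increases. So the drift stays bounded, and the solution exists for all time.

\begin{theorem}\label{thm:L}
Let $\mu_0$ be any probability measure on $[0,\infty)$. The limit $(\mu_t)$ in Theorem~\ref{thm:limit} is the only weakly continuous path of probability measures on $[0,\infty)$ that starts at $\mu_0$ and satisfies \eqref{PDE}. Its Stieltjes transform is
\begin{equation}\label{L-formula}
\psi(t,z)=-\frac1c\,\partial_z\log\Ex\bigg[\exp\Big(-c\int\log\frac{x-\zeta_t^2}{x+1}\,d\mu_0(x)\Big)\bigg].
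\end{equation}
\end{theorem}

\begin{proof}
Let $L=z\partial_z^2+(1-\alpha)\partial_z$. If $u\ne0$ and $u_z=-c\psi u$, then
\[
Lu/u=-c\big(-cz\psi^2+z\psi_z+(1-\alpha)\psi\big).
\]
The $z$-derivative of the bracket is the right side of \eqref{PDE}. So \eqref{PDE} holds exactly when $(u_t-Lu)/u$ does not depend on $z$. This is the Hopf--Cole substitution used in \cite{NTT}.

\emph{Existence.} If $\mu_0$ has compact support, take $u=\Ex[(z-Y_t)^{-c}]$. Then $u_z=-c\psi u$ by Theorem~\ref{thm:limit}(ii). Also $u_t=Lu$, because
\[
\big(x\partial_x^2+(\alpha+c)\partial_x\big)(z-x)^{-c}=L(z-x)^{-c}.
\]
For general $\mu_0$, the time-integrated form of \eqref{PDE} passes to the limit $\mu_{R,t}\to\mu_t$ by bounded convergence.

\emph{Uniqueness.} Let $(\mu_t)$ be any solution. By analytic continuation of the integrated equation, \eqref{PDE} holds on $\C\setminus[0,\infty)$, and $\psi$ is continuously differentiable in $t$ there. Define
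\[
v(t,z)=\exp\Big(-c\int_{-1}^z\psi(t,z')\,dz'\Big)=\exp\Big(-c\int\log\frac{x-z}{x+1}\,d\mu_t(x)\Big).
\]
The last integrand is bounded, so no moment is needed. We have $(v_t-Lv)/v=\gamma(t)$ for a continuous function $\gamma$. Hence $u=v\exp(-\int_0^t\gamma)$ solves $u_t=Lu$.

In the variable $\zeta=\sqrt z\in\C_+$,
\[
L=\frac14\partial_\zeta^2-\frac{2\alpha-1}{4\zeta}\partial_\zeta .
\]
So $u(t-s,\zeta_s^2)$ is a local martingale on $[0,t]$. For $x\ge0$ we have $|x-\zeta^2|\ge(\im\zeta)^2$, and therefore
\[
|v(s,\zeta^2)|\le\Big(1+\frac{1+|\zeta|^2}{(\im\zeta)^2}\Big)^c .
\]
Since $\im\zeta_s\ge\im\zeta_0$ and the drift in \eqref{zeta} is bounded, the local martingale is dominated by a polynomial in $\sup_{s\le t}|b_s|$. It is therefore a martingale, and $u(t,z)=\Ex[v(0,\zeta_t^2)]$. This gives \eqref{L-formula}, whose right side depends only on $\mu_0$.
\end{proof}

\begin{remark}\label{rem:open}
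A Laguerre analogue of Theorem~\ref{thm:conv} would start from the following statement. Let $Y_1,Y_2\ge0$ have laws in $\cD_c$, let $T'$ have density proportional to $(1-t^2)^{\alpha+c-3/2}$ on $(-1,1)$, and let the three variables be independent. Then the law of $Y_1+Y_2+2T'\sqrt{Y_1Y_2}$ lies in $\cD_c$. This is the MKT form of the positivity problem for Xu's rectangular convolution \cite{Xu}. We have neither proved nor disproved it for $\alpha>1/2$.
\end{remark}

\end{document}
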